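\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dK}{d_{\mathrm{K}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title[Berry--Esseen bounds for critical Ising models on expanders]
{Optimal Berry--Esseen bounds for the critical Ising model on expander graphs}
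\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small {\bf Abstract:} Eichelsbacher and L\"owe, and independently Chatterjee and Shao, proved that the rescaled magnetization $S_n/n^{3/4}$ of the critical Curie--Weiss model is within Kolmogorov distance $\cO(n^{-1/2})$ of a law with density proportional to $\exp(-x^4/12)$. We prove a bound of the same order for the Ising model on every regular graph with a spectral gap, as soon as the degree exceeds a constant depending only on the gap. The critical temperature and the coefficient of $x^4$ now depend on the graph, and the order $n^{-1/2}$ is attained for each such graph. A corresponding upper bound holds uniformly from infinite temperature through the critical window, and for weighted and approximately regular graphs. Earlier results for general expanders required degree much larger than $\sqrt n$. The proof combines Stein's method with dimension-free bounds on higher derivatives of solutions of the Poisson equation of a Gibbs sampler.}
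\end{quote}

\section{Introduction and main results}

The Curie--Weiss model is the Ising model on the complete graph. It is one of the few models of statistical mechanics for which the law of the magnetization at the critical point is known together with a rate of convergence. The known proofs use that the Hamiltonian is a function of the magnetization. We show that the law and the rate persist without this property, on graphs that may have bounded degree, no symmetries and many short cycles.

A {\it coupling matrix} is a symmetric $n\times n$ matrix $A$ with non-negative entries and zero diagonal. The Ising model at inverse temperature $\beta\ge0$ is the probability measure
\begin{equation}\label{model}
P_\beta(\sigma):=\frac1{Z_\beta}\exp\Bigl(\frac\beta2\sum_{i,j=1}^nA_{ij}\sigma_i\sigma_j\Bigr),\qquad\sigma\in\{-1,1\}^n .
\end{equation}
We study the total magnetization $S_n:=\sum_i\sigma_i$ and its rescaling $W:=S_n/n^{3/4}$. Let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of $A$, and put
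$$
\delta:=\max_i\sum_jA_{ij}^2 .
$$
For $0<\kappa\le1$, let $\mathcal A(\kappa)$ be the class of coupling matrices with all row sums equal to one and with $\lambda_2\le1-\kappa$. The main example is the adjacency matrix of a $d$-regular expander divided by $d$, for which $\delta=1/d$. We make no assumption on $\lambda_n$, so the graph may be bipartite.

For $\gamma\in\R$ and $\mu>0$, let $F_{\gamma,\mu}$ be the distribution function with density proportional to
$$
\exp\Bigl(\frac{\gamma x^2}2-\frac{\mu x^4}{12}\Bigr).
$$
We write $\Phi$ for the standard normal distribution function and $\dK(X,F):=\sup_z|P(X\le z)-F(z)|$ for the Kolmogorov distance. The same symbol is used for two random variables or two distribution functions.

We recall what is known for the complete graph. At $\beta=1$, $W$ converges in law to $F_{0,1}$, see \cite{SG,EN}. Eichelsbacher and L\"owe \cite[Theorems 1.2--1.4]{EL} proved $\dK(W,F_{0,1})\le Cn^{-1/2}$. They obtained the same rate in the central limit theorem for fixed $\beta<1$, and for the convergence to $F_{\gamma,1}$ when $\beta=1+\gamma/\sqrt n$. The critical bound was found independently by Chatterjee and Shao \cite{CS}. Subsequent work on the complete graph treats unbounded spins \cite{SZ}, relative errors \cite{SZZ} and proofs by exchangeability \cite{BBE}. Results for other graphs are discussed in Remarks \ref{remDM} and \ref{remPS}.

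\subsection{Results for regular couplings}

\begin{theorem}[optimal Berry--Esseen bound at the critical temperature]\label{crit}
For every $\kappa\in(0,1]$ there are $\delta_0,c,C>0$ with the following property. Let $A\in\mathcal A(\kappa)$ with $\delta\le\delta_0$. Then there are numbers $\beta_c=\beta_c(A)$ and $\mu=\mu(A)$ such that under $P_{\beta_c}$
\begin{equation}\label{main}
c\,n^{-1/2}\le\dK\bigl(S_n/n^{3/4},F_{0,\mu}\bigr)\le C\,n^{-1/2}.
\end{equation}
They satisfy
\begin{equation}\label{betac}
|\beta_c-1-\tau|\le C\Bigl(\delta^{4/3}+\frac1n\Bigr),\qquad|\mu-1|\le C\delta,\qquad\text{where }\ \tau:=\frac1n\sum_{l=2}^n\frac{\lambda_l^2}{1-\lambda_l}.
\end{equation}
\end{theorem}

The parameter $\delta$ does not enter \eqref{main}, and it need not tend to zero as $n$ grows.

\begin{theorem}[Berry--Esseen bounds, uniform in the temperature]\label{unif}
In the situation of Theorem \ref{crit} there are $\beta_*>\max(1,\beta_c)$, depending only on $\kappa$, and a function $r$ on $[0,\beta_*]$ with $r(\beta_c)=0$, $|r'+1|\le C\delta$ and $|r''|\le C$, such that the following holds. For every $M\ge0$ and every $\beta\in[0,\beta_*]$ with $\beta\le\beta_c+Mn^{-1/2}$, under $P_\beta$
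\begin{equation}\label{mainunif}
\dK\bigl(W,F_{-\sqrt n\,r(\beta),\,\mu}\bigr)\le C_M\,n^{-1/2},
\end{equation}
where $C_M$ depends only on $\kappa$ and $M$. In particular:
\begin{enumerate}
\item If $\beta=\beta_c+\gamma n^{-1/2}\in[0,\beta_*]$ with $|\gamma|\le M$, and $\rho:=-r'(\beta_c)$, then $\dK(W,F_{\rho\gamma,\mu})\le C_Mn^{-1/2}$.
\item If $0\le\beta<\beta_c$, then
$$
\dK\Bigl(\sqrt{r(\beta)/n}\;S_n,\Phi\Bigr)\le C\Bigl(\frac1{\sqrt n}+\frac1{n(\beta_c-\beta)^2}\Bigr).
$$
\end{enumerate}
\end{theorem}

The shift of the critical temperature cannot be ignored. The next theorem gives the exact order of the error made by using the Curie--Weiss parameters.

\begin{theorem}[exact rate at $\beta=1$]\label{one}
For every $\kappa\in(0,1]$ there are $d_0,c,C>0$ such that the following holds. If $A\in\mathcal A(\kappa)$ is the normalized adjacency matrix of a $d$-regular graph with $d\ge d_0$, then under $P_1$
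$$
c\,\min\bigl(1,\sqrt n/d\bigr)\le\dK(W,F_{0,1})\le C\,\min\bigl(1,\sqrt n/d\bigr).
$$
\end{theorem}

\begin{remark}\label{remDM}
The closest result for deterministic graphs is due to Deb and Mukherjee \cite[Theorem 1.3]{DM}, who work under the same one-sided gap condition. For $d$-regular graphs and $\beta=1$ they bound $\dK(W,F_{0,1})$ by a constant times
$$
\bigl(n/d+\log n\bigr)\bigl(n^{-1/2}+n^{-1/4}d^{-1/2}(\log n)^{3/2}\bigr),
$$
which tends to zero for $d\gg\sqrt n\log n$. They also give an example with $d$ of order $\sqrt n$ in which the limit changes. Theorem \ref{one} removes the logarithms, and shows that $d\gg\sqrt n$ is necessary and sufficient along every sequence of graphs in our class. For $d_0\le d\ll\sqrt n$ the value $\beta=1$ lies in the Gaussian regime, by Theorem \ref{unif}~(2). Theorem \ref{crit} recovers the quartic law, with the rate of the complete graph, at $\beta_c$.
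\end{remark}

\begin{remark}\label{remPS}
For {\it random} graphs, critical limit theorems were obtained by moment methods. Kabluchko, L\"owe and Schubert \cite{KLS} treat directed Erd\H os--R\'enyi graphs of growing degree. Prodromidis and Sly \cite{PS} treat random $d$-regular graphs for every $d\ge3$, and sparse Erd\H os--R\'enyi graphs. These theorems concern typical graphs and are stated without a rate. Berry--Esseen bounds for Ising models on lattices were recently proved in \cite{GP,LSXX}, at temperatures strictly above the critical one. We know of no earlier rate of convergence at the critical point on graphs of bounded degree.

Our results do not contain those of \cite{PS}. We need the degree to be large, and \eqref{betac} does not locate $\beta_c$ to within the critical window when $d$ is fixed. Also, we consider only spins $\pm1$, and not the general single-spin distributions of \cite{EL}.
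\end{remark}

\subsection{Results for a general class of couplings}

The row sums need only be close to one, and the deviation does not affect the rate.

\begin{theorem}\label{general}
For every $\kappa\in(0,1]$ there is $\varepsilon_0>0$ with the following property. Let $A$ be a coupling matrix with $\lambda_2\le1-\kappa$ and
$$
\varepsilon:=\delta+\max_i\Bigl|\sum_jA_{ij}-1\Bigr|\le\varepsilon_0 .
$$
Then the conclusions of Theorems \ref{crit} and \ref{unif} hold, with \eqref{betac} and the bound on $r'+1$ replaced by $|\beta_c-1|+|\mu-1|+|r'+1|\le C\varepsilon^{2/3}$.
\end{theorem}

The proofs start from a partial Hubbard--Stratonovich transformation; compare \cite[Lemma 3.3]{EN}. For $\theta>0$ and $h\in\R$, let $\nu_{\beta,h}$ be the probability measure proportional to
$$
P_\beta(\sigma)\exp\Bigl(-\frac\theta{2n}S_n^2+hS_n\Bigr).
$$
We write $\langle\cdot\rangle$ for its expectation and put $m(\beta,h):=\langle S_n\rangle/n$.

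\begin{lemma}\label{HS}
Let $\sigma$ have law $P_\beta$, let $Z$ be an independent standard normal variable, and put $H:=\theta S_n/n+\sqrt{\theta/n}\,Z$. Given $H=h$, the law of $\sigma$ is $\nu_{\beta,h}$. The density of $H$ is proportional to $e^{-nG(h)}$, where
$$
G(h):=\frac{h^2}{2\theta}-\int_0^hm(\beta,s)\,ds .
$$
\end{lemma}

\begin{proof}
The joint density is proportional to $P_\beta(\sigma)\exp(-\frac\theta{2n}S_n^2+hS_n)\,e^{-nh^2/2\theta}$. The sum over $\sigma$ of the product of the first two factors has logarithmic derivative $n\,m(\beta,h)$ in $h$.
\end{proof}

On the complete graph a suitable $\theta$ makes $\nu_{\beta,h}$ a product measure. On a sparse graph the spins stay dependent for every $\theta$, and Dobrushin's condition is of no use, because the added interaction increases the absolute row sums. We show that for a small fixed $\theta$ the derivatives of $m$ up to order nine are nevertheless bounded uniformly in $n$, in a neighbourhood of the critical point.

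This is done in Section 2, whose main result is Theorem \ref{decay}. In Section 3 we compare $m$ with the solution of the mean-field equation, and prove a Berry--Esseen bound under $\nu_{\beta,h}$ by Stein's method. Section 4 removes the conditioning on $H$. Theorems \ref{crit}--\ref{one} are proved in Section 5, and Theorem \ref{general} in Section 6. Examples follow in Section 7. Two lemmas on matrices and tensors are proved in the appendix.

Until the end of Section 5 we assume $A\in\mathcal A(\kappa)$ and $\delta\le\delta_0$. The constants $c,C>0$, and those in $\cO(\cdot)$, depend only on $\kappa$. We decrease $\delta_0$ finitely many times. Since $\delta\ge1/n$ by the Cauchy--Schwarz inequality, we may in particular assume that $n$ is large.

\section{The Poisson equation of the Gibbs sampler}

On $\R^n$ we use the normalized norms $\|u\|_p:=(\frac1n\sum_i|u_i|^p)^{1/p}$ and the pairing $(u,v):=\frac1n\sum_iu_iv_i$. Vectors are multiplied coordinatewise. Given $p$, put $u_i^*:=\sgn(u_i)|u_i|^{p-1}$. Let $\Pi$ be the matrix with all entries $1/n$. We often use that a matrix whose absolute row and column sums are at most $q$ has norm at most $q$ for every $\|\cdot\|_p$.

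The following lemma, proved in the appendix, fixes $\theta$.

\begin{lemma}\label{diss}
There is $\theta\in(0,1/4]$, depending only on $\kappa$, with the following property. Let $A$ be a symmetric stochastic matrix, with arbitrary diagonal, such that $\lambda_2\le1-\kappa$. Let $0\le\beta\le\beta_*:=1+\theta/8$ and $p\in\{10/w:w=1,\dots,9\}$. Then for every diagonal matrix $\Lambda$ with entries in $[0,1]$ and every $u$ with $\|u\|_p=1$,
$$
\bigl(u^*,\Lambda(\beta A-\theta\Pi)u\bigr)\le1-3\theta/8 .
$$
\end{lemma}

From now on $(\beta,h)$ lies in the rectangle $\cR:=[0,\beta_*]\times[-1,1]$. The measure $\nu_{\beta,h}$ is proportional to $\exp(\frac12\sigma^TB\sigma+hS_n)$, where $B:=\beta A-\theta\Pi+\frac\theta n\Id$ is symmetric with zero diagonal. With $\eta:=2\sqrt\delta\le1$ we have
\begin{equation}\label{B1}
\sum_j|B_{ij}|\le2,\qquad\sum_jB_{ij}^2\le\eta^2\qquad\text{for all }i .
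\end{equation}
For $n\ge8$ and $p,\Lambda,u$ as in Lemma \ref{diss}, we also have
\begin{equation}\label{B2}
(u^*,\Lambda Bu)\le1-\theta/4 .
\end{equation}

Let $\sigma^i$ be $\sigma$ with the $i$th spin reversed, and put $\partial_if(\sigma):=\frac12\sigma_i(f(\sigma)-f(\sigma^i))$. The function $\partial_if$ does not depend on $\sigma_i$, the $\partial_i$ commute, and $\partial_i^2=0$. Put
$$
y_j:=(B\sigma)_j+h\in[-3,3],\qquad t_j:=\tanh y_j .
$$
Then $t_j$ is the conditional mean of $\sigma_j$ given the other spins, so
\begin{equation}\label{ibp}
\langle(\sigma_j-t_j)f\rangle=\langle(1-t_j^2)\,\partial_jf\rangle .
\end{equation}
The Gibbs sampler has the generator $Lf:=\sum_j(t_j-\sigma_j)\partial_jf$, and \eqref{ibp} gives
\begin{equation}\label{dirichlet}
-\langle f\,Lg\rangle=\sum_j\langle(1-t_j^2)\,\partial_jf\,\partial_jg\rangle .
\end{equation}
On functions modulo constants, $-L$ has the inverse $\cG=\int_0^\infty e^{tL}\,dt$. Thus $\cG f$ solves the Poisson equation $-L\cG f=f-\langle f\rangle$.

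\subsection{Tensor norms}
A {\it weight} is a tuple $\bw=(w_1,\dots,w_k)$ of positive integers with $k\ge1$ and $|\bw|:=\sum_aw_a\le9$. Put $p_a:=10/w_a$. For a real or complex tensor $T=(T_I)$, indexed by $I=(i_1,\dots,i_k)\in\{1,\dots,n\}^k$, define
$$
T[u^1,\dots,u^k]:=\sum_IT_I\,u^1_{i_1}\cdots u^k_{i_k},\qquad
\|T\|_\bw:=\max\bigl\{|T[u^1,\dots,u^k]|:u^a\in\R^n,\ \|u^a\|_{p_a}=1\bigr\}.
$$
Admitting complex vectors would change this norm by a factor of at most $2^k$. The next lemma is also proved in the appendix.

\begin{lemma}\label{schur}
Let $E$ be a complex $n\times n$ matrix and $q\ge0$.
\begin{enumerate}
\item If $\sum_j|E_{ji}|^2\le q^2$ for all $i$, and $a\ne b$, then the tensor $(E_{i_ai_b}T_I)_I$ has norm at most $Cq\|T\|_\bw$.
\item If $|E_{ji}|\le q|B_{ji}|$ for all $i,j$, if $b\ge2$, and if $\|u^a\|_{p_a}=1$ for all $a$, then
$$
\Bigl|\sum_IT_I\,E_{i_1i_b}\,u^1_{i_b}\,u^2_{i_2}\cdots u^k_{i_k}\Bigr|\le Cq\,\eta^{1/10}\|T\|_\bw .
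$$
\end{enumerate}
\end{lemma}

Let $\nabla^kf$ be the tensor with entries $\partial_If:=\partial_{i_1}\cdots\partial_{i_k}f$. For $1\le s\le9$ define the seminorm
$$
[f]_s:=\max_{|\bw|\le s}\ \max_\sigma\|\nabla^kf(\sigma)\|_\bw ,
$$
where $k$ is the length of $\bw$. For example, $[S_n]_s=n$.

Let $\chi_I$ be the indicator that $i_1,\dots,i_k$ are distinct. For such $I$, let $\sigma^I$ be $\sigma$ with these spins reversed. For $K\subset\{1,\dots,k\}$ put $I_K:=(i_a)_{a\in K}$. We iterate the product rule $\partial_i(fg)(\sigma)=\partial_if(\sigma)g(\sigma)+f(\sigma^i)\partial_ig(\sigma)$. For any family $v=(v_j)$ of functions this gives
\begin{equation}\label{leibniz}
\nabla^k\Bigl(\sum_jv_j\partial_jf\Bigr)=\sum_KR_K(v),\qquad
R_K(v)_I:=\chi_I\sum_j(\partial_{I_K}v_j)(\sigma^{I_{K^c}})\;\partial_j\partial_{I_{K^c}}f(\sigma).
\end{equation}
Put $w_K:=\sum_{a\in K}w_a$ for $K\neq\emptyset$, put $w_\emptyset:=1$, and let $\bw/K:=(w_K,(w_a)_{a\notin K})$.

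\begin{lemma}\label{first}
Let $v_j=\psi(\sigma_j,(A\sigma)_j,S_n/n)$ with $\psi$ smooth on $\R^3$. If $|\bw/K|\le9$, then
\begin{equation}\label{RK}
\|R_K(v)\|_\bw\le C_\psi\,\|\nabla^{k-|K|+1}f(\sigma)\|_{\bw/K}.
\end{equation}
Consequently $Vf:=\sum_jv_j\partial_jf$ satisfies $\max|Vf|\le C_\psi[f]_1$ and $[Vf]_{s-1}\le C_\psi[f]_s$ for $2\le s\le9$. The constant $C_\psi$ depends only on a bound for the $C^{13}$-norm of $\psi$ on $[-2,2]^3$.
\end{lemma}

\begin{proof}
First let $v_j=\exp(\ii(Q\sigma)_j)$, where $Q$ is real and symmetric with absolute row sums at most $q$. Put
\begin{equation}\label{eb}
e_{ji}:=\exp(-2\ii Q_{ji}\sigma_i)-1,\qquad b_{ji}:=-\tfrac12\sigma_ie_{ji},
\end{equation}
so that $|e_{ji}|=2|b_{ji}|\le2|Q_{ji}|$. Reversing $\sigma_i$ multiplies $v_j$ by $1+e_{ji}$, and applying $\partial_i$ multiplies it by $b_{ji}$. Hence
\begin{equation}\label{factor}
R_K(v)_I=\chi_I\sum_jv_j\Bigl(\prod_{a\in K}b_{ji_a}\Bigr)T'_{j,I_{K^c}},\qquad
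T'_{j,I_{K^c}}:=\Bigl(\prod_{a\notin K}(1+e_{ji_a})\Bigr)\partial_j\partial_{I_{K^c}}f .
\end{equation}
By Lemma \ref{schur}~(1), $\|T'\|_{\bw/K}\le C(1+q)^{k-|K|}\|\nabla^{k-|K|+1}f\|_{\bw/K}$. By the same lemma with $E=\Id$, multiplication by $\chi_I=\prod_{a<b}(1-1_{\{i_a=i_b\}})$ increases the norm by at most a constant factor. Without this factor, the tensor in \eqref{factor}, evaluated at unit vectors $u^a$, equals $T'[z,(u^a)_{a\notin K}]$ with $z:=v\prod_{a\in K}(bu^a)$. H\"older's inequality gives $\|z\|_{10/w_K}\le q^{|K|}$. This proves \eqref{RK} with the constant $C(1+q)^k$.

For general $\psi$, multiply $\psi$ by a smooth cutoff equal to one on $[-1,1]^3$ and apply Fourier inversion. This writes $v$ as a mixture of families of the above form with $Q=\omega_1\Id+\omega_2A+\omega_3\Pi$. The mixing density is at most $C_\psi(1+|\omega|)^{-13}$ in modulus, and $k\le9$, so \eqref{RK} follows. The bounds on $Vf$ follow from $Vf=\nabla f[v]$, from \eqref{leibniz}, and from $|\bw/K|\le|\bw|+1$.
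\end{proof}

Since $y_j=\beta(A\sigma)_j-\theta S_n/n+\theta\sigma_j/n+h$, the lemma applies with uniform constants to $t=(t_j)$ and to its derivatives of bounded order in $\beta$ and $h$.

\subsection{Decay of derivatives}

\begin{theorem}\label{decay}
For $(\beta,h)\in\cR$, $1\le s\le9$ and every real function $f$,
$$
[e^{tL}f]_s\le Ce^{-\theta t/8}[f]_s\quad(t\ge0),\qquad\text{and hence}\qquad[\cG f]_s\le C[f]_s .
$$
\end{theorem}

\begin{remark}
Commuting derivatives with a Markov generator is the idea behind the methods of Bakry and \'Emery \cite{BE} and of Helffer and Sj\"ostrand \cite{HS}. Discrete $L^2$-versions give spectral gaps, see \cite{BCDP}, and see \cite{Wang} for Ising models with small signed couplings. That control of the magnetization restores fast relaxation beyond the uniqueness threshold was shown for Kawasaki dynamics on random regular graphs in \cite{BBD}. We need derivatives of higher order, in norms adapted to H\"older's inequality, and we obtain them from a maximum principle.
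\end{remark}

\begin{proof}[Proof of Theorem \ref{decay}]
Fix a weight $\bw$ of length $k$. Put $T:=\nabla^kf$ and $N=N_\bw(f):=\max_\sigma\|T(\sigma)\|_\bw$. Choose $\sigma$ and real unit vectors $u=(u^1,\dots,u^k)$ with $T(\sigma)[u]=N$. We will prove
\begin{equation}\label{maxpr}
\nabla^kLf(\sigma)[u]\le-(2k-1)\frac\theta8\,N+C\sum_{|K|\ge2}N_{\bw/K}(f).
\end{equation}

Put $\Delta^j:=T(\sigma^j)-T(\sigma)$, so that $\partial_j\partial_If(\sigma)=-\frac12\sigma_j\Delta^j_I$. On monomials one checks that $\partial_I\sum_j\sigma_j\partial_jf=k\,\partial_If+\sum_j\sigma_j\partial_j\partial_If$. Together with \eqref{leibniz} this gives
\begin{equation}\label{comm}
\nabla^kLf(\sigma)=-kT(\sigma)+\mathcal J+\sum_{K\ne\emptyset}R_K(t),\qquad
\mathcal J_I:=\chi_I\sum_j\tfrac12\bigl(1-\sigma_jt_j(\sigma^I)\bigr)\Delta^j_I .
\end{equation}
By \eqref{RK}, the terms with $|K|\ge2$ are bounded by the last sum in \eqref{maxpr}. For the other terms fix a Schwartz function $\varphi$ with $\tanh y=\int e^{\ii\omega y}\varphi(\omega)\,d\omega$ on $[-4,4]$. Let $e_{ji}$ and $b_{ji}$ be as in \eqref{eb}, with $Q=\omega B$.

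\medskip
{\bf Step 1: $\mathcal J[u]\le C\eta N$.} Put
$$
\varrho_j:=N-T(\sigma^j)[u]\ge0,\qquad q_j:=\sum_{a=1}^k\frac1n\sum_i\frac{B_{ji}^2}{\eta^2}\,|u_i^a|^{p_a}.
$$
By \eqref{B1}, $\sum_jq_j\le k$. Fix $j$, and let $z^1,\dots,z^k$ be real vectors with $|z_i^a|\le|B_{ji}|/\eta$. We claim that for every $K$
\begin{equation}\label{walsh}
\bigl|\Delta^j[(z^au^a)_{a\in K},(u^a)_{a\notin K}]\bigr|\le\varrho_j+CNq_j ,
\end{equation}
where each vector stays in its own slot.

For $|x|\le1$ and $1<p\le10$ we have $|1+x|^p\le1+px+Cx^2$. Put $\ell_a:=\frac1n\sum_iz_i^a|u_i^a|^{p_a}$. By concavity of the $p$th root, for $s\in\{-1,1\}^k$,
$$
\|(1+s_az^a)u^a\|_{p_a}\le1+s_a\ell_a+Cq_j .
$$
Since $\ell_a^2\le q_j\le k$, the product of these norms is at most $1+\sum_as_a\ell_a+C_1q_j$ for some constant $C_1$. By the definition of $N$, for every configuration $\sigma'$ the function
$$
\Psi_{\sigma'}(s):=N\Bigl(1+\sum_as_a\ell_a+C_1q_j\Bigr)-T(\sigma')\bigl[(1+s_1z^1)u^1,\dots,(1+s_kz^k)u^k\bigr]
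$$
is non-negative on $\{-1,1\}^k$. Its coefficient of $\prod_{a\in K}s_a$ is therefore bounded in modulus by its mean. The mean is $C_1Nq_j$ for $\sigma'=\sigma$, and $\varrho_j+C_1Nq_j$ for $\sigma'=\sigma^j$. The quantity in \eqref{walsh} is the coefficient of $\prod_{a\in K}s_a$ in $\Psi_\sigma-\Psi_{\sigma^j}$, so the claim follows.

For distinct indices, $t_j(\sigma^I)=\int e^{\ii\omega y_j}\prod_a(1+e_{ji_a})\varphi(\omega)\,d\omega$. For all other $I$ we have $\Delta_I^j=0$. Expanding the product gives
$$
\mathcal J[u]=-\sum_j\frac{1-\sigma_jt_j}2\,\varrho_j-\sum_j\frac{\sigma_j}2\sum_{K\ne\emptyset}\int e^{\ii\omega y_j}\,\Delta^j[(e_{j\cdot}u^a)_{a\in K},(u^a)_{a\notin K}]\,\varphi(\omega)\,d\omega .
$$
Split $e_{j\cdot}$ into real and imaginary parts and use $|e_{ji}|\le2|\omega||B_{ji}|$. By \eqref{walsh}, the value of $\Delta^j$ in the integral is at most $(4|\omega|\eta)^{|K|}(\varrho_j+CNq_j)$ in modulus. Hence, for small $\eta$,
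$$
\mathcal J[u]\le\sum_j\Bigl(-\frac{1-\tanh3}2\,\varrho_j+C\eta(\varrho_j+Nq_j)\Bigr)\le C\eta N .
$$

\medskip
{\bf Step 2: $R_{\{a\}}(t)[u]\le(1-\theta/4+C\eta^{1/10})N$.} By symmetry take $a=1$. Apply \eqref{factor} to $v_j=e^{\ii\omega y_j}$; the constant phase $e^{\ii\omega h}$ does not affect that formula. The tensor $T'$ vanishes unless $i_2,\dots,i_k$ are distinct, and in that case $\chi_I=1-\sum_{l\ge2}1_{\{i_1=i_l\}}$. Therefore
$$
R_{\{1\}}(v)[u]=T'[v\,(bu^1),u^2,\dots,u^k]-\sum_{l=2}^k\ \sum_{j,i_2,\dots,i_k}T'_{j,i_2,\dots,i_k}\,v_jb_{ji_l}\,u^1_{i_l}\,u^2_{i_2}\cdots u^k_{i_k}.
$$
By Lemma \ref{schur}~(1) and \eqref{B1}, $\|T'-T(\sigma)\|_\bw\le C(1+|\omega|)^k\eta N$. By Lemma \ref{schur}~(2), the double sum is at most $C(1+|\omega|)^{k+1}\eta^{1/10}N$ in modulus. Finally $|b_{ji}-\ii\omega B_{ji}|\le\omega^2B_{ji}^2$, so $b-\ii\omega B$ has norm at most $\omega^2\eta^2$. Altogether
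$$
R_{\{1\}}(v)[u]=T(\sigma)[\ii\omega\,v\,(Bu^1),u^2,\dots,u^k]+\cO\bigl((1+|\omega|)^{k+2}\eta^{1/10}N\bigr).
$$
Integrating against $\varphi$ gives, with $\Lambda:=\mathrm{diag}(1-t_j^2)$,
$$
R_{\{1\}}(t)[u]=T(\sigma)[\Lambda Bu^1,u^2,\dots,u^k]+\cO(\eta^{1/10}N).
$$
The linear functional $z\mapsto T(\sigma)[z,u^2,\dots,u^k]$ has norm $N$ with respect to $\|\cdot\|_{p_1}$, and attains it at $u^1$. By the case of equality in H\"older's inequality it equals $N\,((u^1)^*,z)$. Now \eqref{B2} completes Step 2.

\medskip
{\bf Step 3: conclusion.} By Steps 1 and 2, the terms of \eqref{comm} other than those with $|K|\ge2$ contribute at most $(-k\theta/4+C\eta^{1/10})N$. This proves \eqref{maxpr} if $\delta_0$ is small.

The function $N_\bw(t):=N_\bw(e^{tL}f)$ is locally Lipschitz. Let it be differentiable at some $t>0$, and let $(\sigma,u)$ be a maximizer at this time. The function $t'\mapsto N_\bw(t')-\nabla^ke^{t'L}f(\sigma)[u]$ is non-negative and vanishes at $t$, so its derivative vanishes there. Applying \eqref{maxpr} to $e^{tL}f$, we obtain for almost all $t$
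$$
N_\bw'(t)\le-(2k-1)\frac\theta8N_\bw(t)+C\sum_{|K|\ge2}N_{\bw/K}(t).
$$
For $k=1$ the sum is empty, and $N_\bw(t)\le e^{-\theta t/8}N_\bw(0)$. For $k\ge2$ the weights $\bw/K$ are shorter than $\bw$ and have the same sum, and the decay rate is at least $3\theta/8$. Gronwall's lemma and induction on $k$ finish the proof.
\end{proof}

\begin{cor}\label{smooth}
We have $\|m\|_{C^9(\cR)}\le C$. Moreover, for $(\beta,h)\in\cR$ and every $f$,
\begin{equation}\label{poincare}
\langle f^2\rangle-\langle f\rangle^2\le\frac8\theta\sum_j\langle(\partial_jf)^2\rangle .
\end{equation}
\end{cor}

\begin{proof}
Applying Theorem \ref{decay} to a non-constant eigenfunction shows that every non-zero eigenvalue of $-L$ is at least $\theta/8$. With \eqref{dirichlet} this gives \eqref{poincare}.

Let a dot denote the derivative in $\beta$ or in $h$. Differentiate $\langle Lg\rangle=0$ for fixed $g$, and then put $g=\cG f$. This shows that for fixed $f$ the derivative of $\langle f\rangle$ is $\langle\dot L\cG f\rangle$. (This is the infinitesimal form of the comparison of generators used in \cite{BN,RR}.) Moreover $\dot\cG=\cG\dot L\cG$. By induction, a partial derivative of $\langle S_n\rangle$ of order between $1$ and $9$ is a sum of boundedly many terms
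$$
\langle V_1\cG V_2\cG\cdots V_l\cG S_n\rangle,\qquad1\le l\le9,
$$
where each $V_i$ is a partial derivative of $L$ of order between $1$ and $9$. These are operators as in Lemma \ref{first}. Applying that lemma and Theorem \ref{decay} alternately bounds each term by $C[S_n]_l=Cn$.
\end{proof}

\section{Berry--Esseen bounds for the conditioned model}

We first compare $m$ with its mean-field approximation. Put $\bar\beta:=\beta-\theta+\theta/n$. Then $B\one=\bar\beta\one$ and $|\bar\beta|\le1-\theta/2$. Let $m_0=m_0(\beta,h)$ be the unique solution of
$$
m_0=\tanh(\bar\beta m_0+h),
$$
and put $s_0:=1-m_0^2$. By the implicit function theorem, $\|m_0\|_{C^9(\cR)}\le C$ and $\partial_hm_0=s_0/(1-\bar\beta s_0)\ge c$. By \eqref{B2} with $p=2$, the eigenvalues of $\Id-s_0B$ are at least $\theta/4$. We may thus define
$$
\Xi:=B^2(\Id-s_0B)^{-1},\qquad m_1:=-\frac{m_0s_0^2}{1-\bar\beta s_0}\cdot\frac{\tr\Xi}n .
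$$

\begin{lemma}\label{mf}
We have $\|m_1\|_{C^9(\cR)}\le C\delta$ and $\|m-m_0-m_1\|_{C^1(\cR)}\le C\delta^{4/3}$. Moreover,
\begin{equation}\label{close}
\|m-m_0\|_{C^3(\cR)}\le C\delta,\qquad\|m-m_0\|_{C^5(\cR)}\le C\delta^{2/3}.
\end{equation}
In particular $c\le\partial_hm\le C$ on $\cR$.
\end{lemma}

\begin{proof}
The eigenvalues of $B$ are $\bar\beta$ and $\beta\lambda_l+\theta/n$ for $l\ge2$. The $l$th eigenvalue contributes to $\tr\Xi$ a function whose $C^9$-norm is $\cO(\lambda_l^2+n^{-2})$. Since $\sum_l\lambda_l^2\le n\delta$, the bound on $m_1$ follows.

{\bf First order.} Put $\tilde\sigma:=\sigma-\langle\sigma\rangle$ and $\xi_j:=(B\tilde\sigma)_j=y_j-\langle y_j\rangle$. We have $\partial_i\xi_j=B_{ji}$ and $\partial_i(\xi_j^2)=2B_{ji}(\xi_j-B_{ji}\sigma_i)$. Two applications of \eqref{poincare} give $\langle\xi_j^2\rangle\le C\delta$ and $\langle\xi_j^4\rangle\le C\delta^2$. By Taylor's formula,
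\begin{equation}\label{taylor}
\langle\sigma_j\rangle=\langle t_j\rangle=\tanh\langle y_j\rangle+\tfrac12\tanh''(\langle y_j\rangle)\,\langle\xi_j^2\rangle+\cO(\delta^{3/2}).
\end{equation}
Let $x:=\langle\sigma\rangle-m_0\one$, so that $\langle y_j\rangle=\bar\beta m_0+h+(Bx)_j$. By \eqref{taylor} and the mean value theorem, $x_j=(\Lambda Bx)_j+\cO(\delta)$ for a diagonal matrix $\Lambda$ with entries in $[0,1]$. Pairing with $x$ and using \eqref{B2} gives
\begin{equation}\label{xbound}
\|x\|_2\le C\delta .
\end{equation}

{\bf Second order.} Put $\bar v:=\frac1n\sum_j\langle\xi_j^2\rangle$. Expand \eqref{taylor} around $\bar\beta m_0+h$, where $\tanh'=s_0$ and $\tanh''=-2m_0s_0$, and average over $j$. By \eqref{xbound},
\begin{equation}\label{second}
(1-\bar\beta s_0)(m-m_0)=-m_0s_0\bar v+\cO(\delta^{3/2}).
\end{equation}
To compute $\bar v$, write
$$
\sigma_j-t_j=\text{const}_j+\bigl((\Id-s_0B)\tilde\sigma\bigr)_j+\epsilon_j,\qquad|\epsilon_j|\le C\bigl(\xi_j^2+|(Bx)_j||\xi_j|\bigr).
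$$
Then $\frac1n\sum_j\langle\epsilon_j^2\rangle\le C\delta^2$. By \eqref{poincare}, $\frac1n\sum_j\langle(\Xi\tilde\sigma)_j^2\rangle\le\frac Cn\tr\Xi^2\le C\delta$. Now apply \eqref{ibp} to the centred function $f=(\Xi\tilde\sigma)_j$ and average over $j$. Since $(\Id-s_0B)\Xi=B^2$, the Cauchy--Schwarz inequality gives
$$
\bar v+\cO(\delta^{3/2})=\frac1n\sum_j\Xi_{jj}\langle1-t_j^2\rangle=s_0\,\frac{\tr\Xi}n+\cO(\delta^{3/2}).
$$
In the last step we used $0\le\Xi_{jj}\le C(B^2)_{jj}\le C\delta$ and $|1-t_j^2-s_0|\le C(|\xi_j|+|(Bx)_j|)$. With \eqref{second} we obtain $|m-m_0-m_1|\le C\delta^{3/2}$ on $\cR$.

{\bf Derivatives.} We use the classical interpolation inequality on a rectangle (see \cite{Nir}),
\begin{equation}\label{interp}
\|f\|_{C^l(\cR)}\le C\,\|f\|_{C^0(\cR)}^{1-l/9}\,\|f\|_{C^9(\cR)}^{l/9},\qquad0\le l\le9 .
\end{equation}
With Corollary \ref{smooth} it gives $\|m-m_0-m_1\|_{C^l(\cR)}\le C\delta^{(9-l)/6}$. Take $l=1,3,5$.
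\end{proof}

We now construct a Stein kernel from the Poisson equation. Garoni and Perez \cite{GP} use such a construction for lattice models at high temperature. Here the variance of the kernel is controlled by Theorem \ref{decay}.

\begin{lemma}\label{condBE}
For $(\beta,h)\in\cR$, under $\nu_{\beta,h}$,
$$
\dK\Bigl(\frac{S_n-nm}{\sqrt{n\,\partial_hm}},\Phi\Bigr)\le Cn^{-1/2}.
$$
\end{lemma}

\begin{proof}
The variance of $S_n$ is $v^2:=n\,\partial_hm\ge cn$. Put $X:=(S_n-nm)/v$ and
$$
\Gamma:=\sum_j(1-\sigma_j)(1+t_j)\,\partial_j\cG S_n .
$$
Apply \eqref{dirichlet} to the functions $f(X)$ and $\cG S_n$. In the $j$th summand the factor $1-t_j$ may be replaced by $1-\sigma_j$, because the other factors do not depend on $\sigma_j$. On $\{\sigma_j=-1\}$ we have $\partial_j(f(X))=\frac12(f(X+2/v)-f(X))$. Hence
$$
v\,\langle Xf(X)\rangle=\tfrac12\bigl\langle\Gamma\,(f(X+2/v)-f(X))\bigr\rangle .
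$$
Let $X^*-X$ be uniform on $[0,2/v]$ and independent of $\sigma$. For Lipschitz $f$ the identity becomes $\E[Xf(X)]=\E[v^{-2}\Gamma f'(X^*)]$. In particular $\langle\Gamma\rangle=v^2$.

The weight $(5)$ corresponds to $p=2$. So Lemma \ref{first} and Theorem \ref{decay} give
$$
\Bigl(n\sum_i(\partial_i\Gamma)^2\Bigr)^{1/2}\le[\Gamma]_5\le C[S_n]_6=Cn .
$$
By \eqref{poincare}, $\Var\Gamma\le Cn$.

Let $f$ be the bounded solution of $f'(x)-xf(x)=1_{\{x\le z\}}-\Phi(z)$. It satisfies $|f|\le1$ and $|f'|\le1$, see \cite[Lemma 2.2]{ChS}. Then
\begin{align*}
|P(X^*\le z)-\Phi(z)|&=\bigl|\E[(1-v^{-2}\Gamma)f'(X^*)]+\E[Xf(X)-X^*f(X^*)]\bigr|\\
&\le v^{-2}\sqrt{\Var\Gamma}+\frac2v\,\E(|X|+1)\le Cn^{-1/2}.
\end{align*}
Since $|X^*-X|\le2/v$ and $\Phi$ is Lipschitz, the lemma follows.
\end{proof}

\section{A distributional approximation for the magnetization}

Fix $\beta\in[0,\beta_*]$ and write $m(h)$ for $m(\beta,h)$. This function is odd, and it is increasing on $[-1,1]$. Let $g$ be its inverse, defined on $J:=m([-1,1])$. Then $[-c,c]\subset J\subset[-1,1]$ and $c\le g'\le C$. By Corollary \ref{smooth}, the derivatives of $g$ up to order nine are bounded by $C$. Define
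$$
U(y):=\int_0^yg(s)\,ds-\frac{\theta y^2}2,\qquad r(\beta):=g'(0)-\theta,\qquad\mu(\beta):=\tfrac12g'''(0).
$$

\begin{lemma}\label{landau}
On $[0,\beta_*]$ we have
$$
|r(\beta)-(1-\beta)|+|r'(\beta)+1|+|\mu(\beta)-1|\le C\delta,\qquad|r''(\beta)|+|\mu'(\beta)|\le C .
$$
For $y\in J$,
\begin{equation}\label{Uexp}
U(y)=\frac{r(\beta)}2y^2+\frac{\mu(\beta)}{12}y^4+\cO(y^6),\qquad U(y)\ge\frac{r(\beta)}2y^2+\frac{y^4}{24}.
\end{equation}
Finally,
\begin{equation}\label{r1}
r(1)=\tau+\cO(\delta^{4/3}+1/n).
\end{equation}
\end{lemma}

\begin{proof}
The inverse of $m_0$ is $g_0(y)=\artanh y-\bar\beta y$. It satisfies $g_0'(0)-\theta=1-\beta-\theta/n$ and $g_0'''\ge g_0'''(0)=2$. We have $g'(m)=1/m'$ and $g'''(m)=(3m''^2-m'm''')/m'^5$, and likewise for $g_0$ and $m_0$. So \eqref{close} and Corollary \ref{smooth} give the bounds on $r$ and $\mu$. They also give $U''''=g'''\ge2-C\delta\ge1$ on $J$. As $U$ is even, Taylor's formula gives \eqref{Uexp}.

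At $h=0$ we have $m_0=0$, $s_0=1$ and $m_0'=1/(1-\bar\beta)$. By Lemma \ref{mf},
$$
m'(0)=\frac1{1-\bar\beta}-\frac1{(1-\bar\beta)^2}\,\frac{\tr\Xi}n+\cO(\delta^{4/3}),
\qquad\text{so}\qquad
\frac1{m'(0)}=1-\bar\beta+\frac{\tr\Xi}n+\cO(\delta^{4/3}).
$$
For $\beta=1$, the list of eigenvalues of $B$ shows that $\frac1n\tr\Xi=\tau+\cO(1/n)$. This proves \eqref{r1}.
\end{proof}

For small $\delta_0$ we have $-2\le r'\le-\frac12$, $r(0)>0>r(\beta_*)$ and $\frac12\le\mu(\beta)\le2$. We {\it define} $\beta_c$ as the unique zero of $r$, and put $\mu:=\mu(\beta_c)$. Since $\beta_c-1=r(1)(1+\cO(\delta))$ and $0\le\tau\le\delta/\kappa$, Lemma \ref{landau} gives \eqref{betac}.

For the complete graph, a conditional Berry--Esseen bound is averaged over a mixing variable in \cite{BBE}. We do the same, and identify the resulting mixture.

\begin{theorem}\label{approx}
Let $\beta\in[0,\beta_*]$, and let $Y$ have density proportional to $\sqrt{g'(y)}\,e^{-nU(y)}$ on $J$. Then under $P_\beta$ we have $\dK(S_n/n,Y)\le Cn^{-1/2}$.
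\end{theorem}

\begin{proof}
Let $H$ be as in Lemma \ref{HS}, and put $H':=\theta Y+\sqrt{\theta/n}\,Z$ with $Z$ independent of $Y$. As $\theta\le1/4$, each of $H$ and $H'$ lies outside $[-\frac12,\frac12]$ with probability at most $2e^{-n/8}$.

Let $|h|\le\frac12$. Since $\int_0^{m(h)}g+\int_0^hm=h\,m(h)$, the joint density of $(Y,H')$ at $(y,h)$ is a constant times
$$
e^{-nG(h)}\sqrt{g'(y)}\,\exp\Bigl(-n\int_{m(h)}^y(g(s)-h)\,ds\Bigr)1_J(y).
$$
Substitute $y=m(h)+z\sqrt{m'(h)/n}$. In the variables $(z,h)$ the density is a constant times $e^{-nG(h)}q_h(z)$, where
$$
q_h(z):=\sqrt{g'(y)m'(h)}\,\exp\Bigl(-n\int_{m(h)}^y(g(s)-h)\,ds\Bigr)1_J(y).
$$
For $y\in J$ the square root is $1+\cO(|z|/\sqrt n)$. The exponent is $-z^2/2+\cO(|z|^3/\sqrt n)$, and it is at most $-cz^2$. If $y\notin J$, then $|z|\ge c\sqrt n$. Hence for all $z$
$$
|q_h(z)-e^{-z^2/2}|\le Cn^{-1/2}(|z|+|z|^3)\,e^{-cz^2}.
$$

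This has two consequences. First, on $[-\frac12,\frac12]$ the density of $H'$ is a constant times $e^{-nG(h)}(1+\cO(n^{-1/2}))$. So $H$ and $H'$ are within $Cn^{-1/2}$ in total variation. Second, given $H'=h$, the law of $Y$ is within $Cn^{-1/2}$ of $N(m(h),m'(h)/n)$ in Kolmogorov distance. By Lemmas \ref{HS} and \ref{condBE}, the same holds for the law of $S_n/n$ given $H=h$. Integrating over $h$ completes the proof.
\end{proof}

\section{Berry--Esseen bounds at and near the critical temperature}

We need two elementary estimates. For $\gamma\le M$ and $l=1,2,3$,
\begin{equation}\label{mom}
\int x^{2l}e^{\gamma x^2/2-x^4/24}\,dx\le\frac{C_M}{(1+|\gamma|)^l}\int e^{\gamma x^2/2-x^4/6}\,dx .
\end{equation}
This follows by continuity for $-1\le\gamma\le M$, and by the substitution $x=z/\sqrt{|\gamma|}$ for $\gamma<-1$. If $X$ has law $F_{\gamma,b}$, the derivatives of $F_{\gamma,b}(z)$ in $\gamma$ and $b$ are the covariances of $1_{\{X\le z\}}$ with $X^2/2$ and $-X^4/12$. So for $\gamma\le M$ and $\frac12\le b\le2$,
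\begin{equation}\label{lip}
|\partial_\gamma F_{\gamma,b}(z)|\le C_M,\qquad|\partial_bF_{\gamma,b}(z)|\le C_M(1+|\gamma|)^{-2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{unif}]
The properties of $r$ were shown in Section 4. Put $\gamma_n:=-\sqrt n\,r(\beta)$. Then $\gamma_n\le2M$ and $|\beta-\beta_c|\le2|\gamma_n|n^{-1/2}$. With $y=n^{-1/4}x$, the density of $n^{1/4}Y$ is proportional to
$$
q(x):=\sqrt{g'(y)/g'(0)}\;e^{-nU(y)}1_J(y).
$$
We compare it with $q_0(x):=\exp(\gamma_nx^2/2-\mu(\beta)x^4/12)$. Let $y\in J$. By \eqref{Uexp} the two exponents differ by $\cO(n^{-1/2}x^6)$, and both are at most $\gamma_nx^2/2-x^4/24$. Since $g'$ is even, the square root is $1+\cO(n^{-1/2}x^2)$. If $y\notin J$, then $n^{-1/2}x^2\ge c$. Hence for all $x$
$$
|q(x)-q_0(x)|\le Cn^{-1/2}(x^2+x^6)\,e^{\gamma_nx^2/2-x^4/24}.
$$
By \eqref{mom}, $\int|q-q_0|\le C_Mn^{-1/2}\int q_0$. With Theorem \ref{approx} this gives $\dK(W,F_{\gamma_n,\mu(\beta)})\le C_Mn^{-1/2}$. We have $|\mu(\beta)-\mu|\le C|\gamma_n|n^{-1/2}$, so \eqref{lip} allows us to replace $\mu(\beta)$ by $\mu$. This proves \eqref{mainunif}.

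In (1) we have $|\gamma_n-\rho\gamma|\le CM^2n^{-1/2}$, and the assertion follows from \eqref{lip}. In (2) we have $\gamma_n<0$. The law $F_{\gamma_n,\mu}$ arises from $N(0,1/|\gamma_n|)$ by reweighting with a factor between $1-x^4/6$ and $1$. The two laws are therefore within $C/\gamma_n^2$ in total variation. It remains to note that $\sqrt{|\gamma_n|}\,W=\sqrt{r(\beta)/n}\,S_n$.
\end{proof}

The lower bounds come from the term of order six, which the quartic law omits.

\begin{lemma}\label{lower}
If $|r(\beta)|\le n^{-1/2}$ and $b\in\{1,\mu\}$, then $\dK(W,F_{0,b})\ge cn^{-1/2}$ under $P_\beta$.
\end{lemma}

\begin{proof}
In this proof $o(1)$ denotes a quantity that tends to zero with $\delta_0$, uniformly in all parameters except $\kappa$. Thus $\beta=1+o(1)$ and $b=1+o(1)$.

Let $X$ have law $F_{0,b}$, with density $p$, and put $s^2:=1/(\theta\sqrt n)$. Let $p_1$ and $p_2$ be the densities of $W+sZ$ and $X+sZ$, where $Z$ is an independent standard normal variable. Convolution does not increase the Kolmogorov distance, so it suffices to bound the distance between these two laws from below.

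We have $W+sZ=n^{1/4}H/\theta$. By Lemma \ref{HS}, $\log p_1(x)=\text{const}-nG(\theta n^{-1/4}x)$. The function $G$ is even and has a bounded eighth derivative on $[-1,1]$. So on $[-1,1]$, up to an error $\cO(1/n)$, $\log p_1$ is a polynomial of degree at most six. Its coefficient of $x^6$ is $n^{-1/2}\theta^6m^{(5)}(0)/720$. Inverting the series $g_0(y)=ay+y^3/3+y^5/5+\cdots$, where $a=1-\bar\beta=\theta+o(1)$, gives
$$
\frac{m_0^{(5)}(0)}{120}=\frac1{3a^7}-\frac1{5a^6}.
$$
By \eqref{close}, the coefficient is therefore $n^{-1/2}\bigl(\frac1{18\theta}-\frac1{30}+o(1)\bigr)$.

On the other hand, $p_2=p+\frac{s^2}2p''+\cO(s^4)$. Hence on $[-1,1]$ we have $p_2\ge c$ and
$$
\log p_2(x)=\log p(x)+\frac{s^2}2\Bigl(\frac{b^2x^6}9-bx^2\Bigr)+\cO(1/n).
$$
Here the coefficient of $x^6$ is $n^{-1/2}\bigl(\frac1{18\theta}+o(1)\bigr)$.

It follows that $\log(p_1/p_2)=\pi+\cO(1/n)$ on $[-1,1]$, where $\pi$ is a polynomial of degree six whose leading coefficient has modulus at least $n^{-1/2}/60$. So $\|\pi\|:=\max_{[-1,1]}|\pi|\ge cn^{-1/2}$. Markov's inequality $\|\pi'\|\le36\|\pi\|$ yields a subinterval of length $1/72$ on which $|\pi|\ge\|\pi\|/2$. As $n$ is large, $p_1-p_2$ has constant sign and modulus at least $cn^{-1/2}$ on this subinterval. Integrating over it proves the lemma.
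\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
The estimates \eqref{betac} were proved in Section 4. The upper bound in \eqref{main} is \eqref{mainunif} at $\beta=\beta_c$, and the lower bound is Lemma \ref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
We have $\sum_{l\ge2}\lambda_l^2=n/d-1$, and $\kappa\le1-\lambda_l\le2$ for $l\ge2$. For large $d_0$, \eqref{r1} gives
\begin{equation}\label{r1d}
\frac1{4d}-\frac Cn\le r(1)\le\frac Cd .
\end{equation}
In particular $1\le\beta_c+n^{-1/2}$. Put $\gamma_n:=-\sqrt n\,r(1)$. By \eqref{mainunif}, \eqref{lip} and \eqref{betac},
\begin{equation}\label{near}
\dK(W,F_{\gamma_n,1})\le C(n^{-1/2}+d^{-1}).
\end{equation}
Also $\dK(F_{\gamma_n,1},F_{0,1})\le C|\gamma_n|$ by \eqref{lip}. As $d<n$, the upper bound follows.

For the lower bound let $c_1>0$ be a small constant. Suppose first that $d\le c_1n$. Then $-\gamma_n\ge\sqrt n/(8d)$ by \eqref{r1d}. If $X$ has law $F_{\gamma,1}$, the derivative of $P(|X|\le1)$ in $\gamma$ is $\frac12\mathrm{Cov}(1_{\{|X|\le1\}},X^2)$, which is negative for every $\gamma$. Hence
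$$
\dK(F_{\gamma_n,1},F_{0,1})\ge c\min(1,|\gamma_n|)\ge c\min(1,\sqrt n/d).
$$
The ratio of $n^{-1/2}+d^{-1}$ to $\min(1,\sqrt n/d)$ is at most $n^{-1/2}+d^{-1}+d/n$. So if $c_1$ is small and $d_0$ is large, the error \eqref{near} is at most half of this lower bound.

If $d>c_1n$, then $|r(1)|\le C/(c_1n)\le n^{-1/2}$ for large $d_0$, and Lemma \ref{lower} applies with $b=1$.
\end{proof}

\section{Proof of the general case}

\begin{proof}[Proof of Theorem \ref{general}]
Add to $(1+\varepsilon)^{-1}A$ the diagonal matrix that makes all row sums equal to one, and call the result $\tilde A$. The added entries lie in $[0,2\varepsilon]$. So $\tilde A$ is symmetric and stochastic, and $A-\tilde A$ has absolute row sums at most $3\varepsilon$. For small $\varepsilon_0$, Weyl's inequality gives $\lambda_2(\tilde A)\le1-\kappa/2$.

Take $\theta$ from Lemma \ref{diss} for the gap $\kappa/2$, and define $B$ from $A$ as before. For small $\varepsilon_0$ we have $1/n\le2\delta$, and \eqref{B1} holds. The matrix $B-(\beta\tilde A-\theta\Pi)$ has absolute row sums at most $4\varepsilon+\theta/n\le\theta/8$, so \eqref{B2} holds too. The rest of Section 2 uses only \eqref{B1}, \eqref{B2} and the boundedness of the row sums of $A$. It therefore remains valid.

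Keep the definition of $m_0$. Now $(B\one)_j=\bar\beta+\cO(\varepsilon)$, so the argument leading to \eqref{xbound} gives $\|x\|_2\le C\varepsilon$. Hence $|m-m_0|\le C\varepsilon$ on $\cR$. By \eqref{interp} and Corollary \ref{smooth},
$$
\|m-m_0\|_{C^3(\cR)}\le C\varepsilon^{2/3},\qquad\|m-m_0\|_{C^5(\cR)}\le C\varepsilon^{4/9}.
$$
These bounds replace \eqref{close}. They give $c\le\partial_hm\le C$, which is all that Lemma \ref{condBE} and Theorem \ref{approx} need from Lemma \ref{mf}. They also give Lemma \ref{landau}, except for \eqref{r1}, with $\varepsilon^{2/3}$ in place of $\delta$. This defines $\beta_c$ and $\mu$ and yields the stated estimates. The proofs of Theorem \ref{unif} and Lemma \ref{lower} use neither \eqref{r1} nor the row sums, and apply without change.
\end{proof}

\section{Examples}

\begin{example}[the Curie--Weiss model]
Let $A_{ij}=1/(n-1)$ for $i\ne j$. The model of \cite{EL} at inverse temperature $\beta$ is $P_{\beta(n-1)/n}$. Here $\kappa=1$ and $\delta=1/(n-1)$, so $r(\beta)=1-\beta+\cO(1/n)$ and $\mu=1+\cO(1/n)$. By \eqref{lip}, Theorem \ref{unif} contains the bounds of order $n^{-1/2}$ in \cite{EL} for fixed $\beta<1$, for $\beta=1$ and for $\beta=1+\gamma/\sqrt n$.
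\end{example}

\begin{example}[expanders of bounded degree]
Fix a large $d$, and consider $d$-regular graphs with $|\lambda_l|\le3/\sqrt d$ for all $l\ge2$. These include all non-bipartite connected Ramanujan graphs. By \cite{Fr} they include a random $d$-regular graph with probability tending to one. Theorem \ref{crit} gives the rate $n^{-1/2}$, with
$$
\beta_c=1+\frac1d+\cO\Bigl(d^{-4/3}+\frac1n\Bigr),\qquad\mu=1+\cO(1/d).
$$
This is consistent with the values $d\,\artanh\frac1{d-1}$ and $(d-1)(d-2)/d^2$ in the limit theorem of \cite{PS} for random regular graphs.
\end{example}

\begin{example}[Hamming graphs]
Fix $\ell\ge2$, and join two words in $\{1,\dots,q\}^\ell$ if they differ in exactly one place. Then $n=q^\ell$ and $d=\ell(q-1)$. The eigenvalues of $A$ are $1-\frac{jq}{\ell(q-1)}$ with multiplicity $\binom\ell j(q-1)^j$, for $0\le j\le\ell$. So we may take $\kappa=1/\ell$, and \eqref{main} holds for all large $q$, with
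$$
\beta_c=1+\frac1{(\ell-1)q}+\cO(q^{-4/3}).
$$
To leading order, the shift exceeds the value $1/d$ of the previous example by the factor $\ell/(\ell-1)$. At $\beta=1$ and as $q\to\infty$, Theorem \ref{unif} shows that $W$ converges to $F_{-1,1}$ if $\ell=2$, and that $S_n$ is asymptotically normal if $\ell\ge3$.
\end{example}

\begin{example}[Erd\H os--R\'enyi graphs]
Let $A$ be the adjacency matrix of $G(n,p)$ divided by $np$, where $np\ge C_0\log n$ with a large constant $C_0$. With probability tending to one, $\varepsilon\le\varepsilon_0$ by Chernoff's bound, and $\lambda_2=\cO((np)^{-1/2})$ by \cite[Theorem 5.2]{LR}. Theorem \ref{general} then gives the quenched rate $n^{-1/2}$, at a critical temperature that depends on the realization of the graph.
\end{example}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{diss}]
Put $\alpha_1:=(u^*,\Lambda Au)$ and $\alpha_2:=(u^*,\Lambda\Pi u)$. Both lie in $[-1,1]$ by H\"older's inequality. It suffices to find $\theta\in(0,1/4]$ such that
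\begin{equation}\label{impl}
\alpha_1\ge1-2\theta\quad\Longrightarrow\quad\alpha_2\ge\tfrac12 .
\end{equation}
Indeed, if $\alpha_1\ge1-2\theta$, then $\beta\alpha_1-\theta\alpha_2\le1+\theta/8-\theta/2$. Otherwise $\beta\alpha_1-\theta\alpha_2\le(1+\theta/8)(1-2\theta)+\theta$. Both bounds are at most $1-3\theta/8$.

Suppose that \eqref{impl} fails for every $\theta$. Then for one of the nine values of $p$ there is a sequence of data $(n,A,\Lambda,u)$ along which $\alpha_1\to1$ and $\alpha_2<\frac12$. Choose a random pair $(i,j)$ with probabilities $A_{ij}/n$, so that both indices are uniform. Put $X:=u_i$, $X':=u_j$ and $D:=\Lambda_{ii}$. For real $x$ write $\hat x:=\sgn(x)|x|^{p/2}$. On $\R^2\times[0,1]$ define
$$
\Theta_1(x,x',s):=\frac{p-1}p|x|^p+\frac1p|x'|^p-s\,x^*x',\qquad
\Theta_2(x,x',s):=(\hat x-\hat x')^2+(1-s)|x|^p .
$$
Both functions are continuous and homogeneous of degree $p$ in $(x,x')$. By Young's inequality $\Theta_1\ge0$. On the compact set where $|x|^p+|x'|^p=1$, $\Theta_1$ vanishes only if $x=x'$ and $s=1$, and then $\Theta_2$ vanishes too. So for each $\epsilon>0$ there is $C_\epsilon$ with
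$$
\Theta_2\le\epsilon(|x|^p+|x'|^p)+C_\epsilon\Theta_1 .
$$
Since $\E\Theta_1(X,X',D)=1-\alpha_1\to0$, we conclude that $\E\Theta_2(X,X',D)\to0$.

The spectral gap gives $2\kappa\Var\hat X\le\E(\hat X-\hat X')^2\to0$, while $\E\hat X^2=1$. Replacing $u$ by $-u$ where necessary, we obtain $\hat X\to1$ in $L^2$. So $X\to1$ in probability. As $\E[(1-D)|X|^p]\to0$, also $D\to1$ in probability. The variables $X$ and $DX^*$ are bounded in $L^p$ and $L^{p/(p-1)}$, hence uniformly integrable. Therefore $\alpha_2=\E[DX^*]\,\E X\to1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{schur}]
Let $\zeta$ be a vector of independent uniform signs. We use Khintchine's inequality $\E|\sum_ic_i\zeta_i|^p\le C(\sum_i|c_i|^2)^{p/2}$ for $1\le p\le10$.

(1) For unit vectors $u^1,\dots,u^k$ we have
$$
\sum_IE_{i_ai_b}T_I\,u^1_{i_1}\cdots u^k_{i_k}=\E\,T[\dots,\zeta u^a,\dots,(E^T\zeta)u^b,\dots],
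$$
where the other slots are unchanged. Here $\|\zeta u^a\|_{p_a}=1$. Khintchine's inequality gives $\E\|(E^T\zeta)u^b\|_{p_b}^{p_b}\le Cq^{p_b}$, and the assertion follows.

(2) The sum equals $\E\,T[E(\zeta u^1),u^2,\dots,\zeta u^b,\dots,u^k]$. Put $p:=p_1$ and $s:=10/9$, so that $s\le\min(p,2)$. We use Khintchine's inequality, the monotonicity of the unnormalized $\ell^s$-norms in $s$, and $|B_{ji}|\le\eta$. They give
$$
\E\bigl|(E(\zeta u^1))_j\bigr|^p\le Cq^p\Bigl(\sum_i|B_{ji}|^s|u_i^1|^s\Bigr)^{p/s}\le Cq^p\eta^{p/10}\Bigl(\sum_i|B_{ji}|\,|u_i^1|^s\Bigr)^{p/s}.
$$
By \eqref{B1}, the matrix $(|B_{ji}|)$ has norm at most $2$ for $\|\cdot\|_{p/s}$. Averaging over $j$ therefore gives $\E\|E(\zeta u^1)\|_p^p\le Cq^p\eta^{p/10}$, and the assertion follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BE} D. Bakry and M. \'Emery, \emph{Diffusions hypercontractives}, S\'eminaire de Probabilit\'es XIX, Lecture Notes in Math. 1123, Springer, 1985.

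\bibitem{BBE} Y. Barhoumi-Andr\'eani, M. Butzek and P. Eichelsbacher, \emph{A surrogate by exchangeability approach to the Curie--Weiss model}, arXiv:2305.06872.

\bibitem{BBD} R. Bauerschmidt, T. Bodineau and B. Dagallier, \emph{Kawasaki dynamics beyond the uniqueness threshold}, Probab. Theory Related Fields (2025).

\bibitem{BCDP} A.-S. Boudou, P. Caputo, P. Dai Pra and G. Posta, \emph{Spectral gap estimates for interacting particle systems via a Bochner-type identity}, J. Funct. Anal. \textbf{232} (2006).

\bibitem{BN} G. Bresler and D. Nagaraj, \emph{Stein's method for stationary distributions of Markov chains and application to Ising models}, Ann. Appl. Probab. \textbf{29} (2019).

\bibitem{CS} S. Chatterjee and Q.-M. Shao, \emph{Nonnormal approximation by Stein's method of exchangeable pairs with application to the Curie--Weiss model}, Ann. Appl. Probab. \textbf{21} (2011).

\bibitem{ChS} L. H. Y. Chen and Q.-M. Shao, \emph{Stein's method for normal approximation}, in: An Introduction to Stein's Method, Singapore Univ. Press, 2005.

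\bibitem{DM} N. Deb and S. Mukherjee, \emph{Fluctuations in mean-field Ising models}, Ann. Appl. Probab. \textbf{33} (2023); arXiv:2005.00710.

\bibitem{EL} P. Eichelsbacher and M. L\"owe, \emph{Stein's method for dependent random variables occurring in statistical mechanics}, Electron. J. Probab. \textbf{15} (2010). Theorem numbers refer to arXiv:0908.1909.

\bibitem{EN} R. S. Ellis and C. M. Newman, \emph{Limit theorems for sums of dependent random variables occurring in statistical mechanics}, Z. Wahrsch. Verw. Gebiete \textbf{44} (1978).

\bibitem{Fr} J. Friedman, \emph{A proof of Alon's second eigenvalue conjecture and related problems}, Mem. Amer. Math. Soc. \textbf{195} (2008).

\bibitem{GP} T. M. Garoni and A. Perez, \emph{Berry--Esseen bounds for high-temperature Ising models}, arXiv:2610.25746.

\bibitem{HS} B. Helffer and J. Sj\"ostrand, \emph{On the correlation for Kac-like models in the convex case}, J. Stat. Phys. \textbf{74} (1994).

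\bibitem{KLS} Z. Kabluchko, M. L\"owe and K. Schubert, \emph{Fluctuations of the magnetization for Ising models on Erd\H os--R\'enyi random graphs -- the regimes of small $p$ and the critical temperature}, arXiv:1911.10624.

\bibitem{LR} J. Lei and A. Rinaldo, \emph{Consistency of spectral clustering in stochastic block models}, Ann. Statist. \textbf{43} (2015).

\bibitem{LSXX} S.-H. Liu, Q.-M. Shao, Y. Xie and J.-Y. Xu, \emph{Normal approximation for total magnetization in subcritical long-range Ising models}, arXiv:2610.22835.

\bibitem{Nir} L. Nirenberg, \emph{On elliptic partial differential equations}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{13} (1959).

\bibitem{PS} K.-I. Prodromidis and A. Sly, \emph{Distribution of the magnetization of the critical Ising model on sparse random graphs}, arXiv:2603.28702.

\bibitem{RR} G. Reinert and N. Ross, \emph{Approximating stationary distributions of fast mixing Glauber dynamics, with applications to exponential random graphs}, Ann. Appl. Probab. \textbf{29} (2019).

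\bibitem{SZZ} Q.-M. Shao, M. Zhang and Z.-S. Zhang, \emph{Cram\'er-type moderate deviation theorems for nonnormal approximation}, Ann. Appl. Probab. \textbf{31} (2021).

\bibitem{SZ} Q.-M. Shao and Z.-S. Zhang, \emph{Berry--Esseen bounds of normal and nonnormal approximation for unbounded exchangeable pairs}, Ann. Probab. \textbf{47} (2019).

\bibitem{SG} B. Simon and R. B. Griffiths, \emph{The $(\phi^4)_2$ field theory as a classical Ising model}, Comm. Math. Phys. \textbf{33} (1973).

\bibitem{Wang} S. Wang, \emph{Optimal mixing of Glauber dynamics for the Sherrington--Kirkpatrick model at $\beta<1/2$}, arXiv:2608.22159.

\end{thebibliography}

\end{document}
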